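\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,xcolor,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\newenvironment{tbox}{\medskip\begin{mdframed}}{\end{mdframed}\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\E}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
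\newcommand{\PC}{\textnormal{\textsf{PointerChasing}}}

\title{Randomized Composable Coresets for\\ All Packing and Covering Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive input is often split among $k$ machines, each of which reports a small summary of its part. Assadi and Khanna showed that maximum matching and minimum vertex cover, which have no useful small summaries under an adversarial split, do have them under a \emph{random} split. Their proofs, and the later improvements, rely on the structure of graphs. This leaves open which problems benefit from random partitioning, and by how much.

We answer both questions for packing and covering. Every packing or covering linear program with $m$ resources and $N$ items has a randomized composable coreset of $\Ot(m)$ items with approximation ratio $2+\eps$. If the machines write $\Ot(m)$ items each on a shared blackboard for $r$ rounds, the ratio becomes $1+1/r+\eps$, with no repartitioning of the input. This is optimal for every $r$: a protocol with ratio $1+1/r-\eps$ needs $\Omega(N)$ bits, where $N$ can be exponential in $m$. For one-round packing we also find the optimal expected ratio for every number of machines. It is $2-1/k$, and it is attained by sending $m$ items. Finally, every \emph{integral} monotone covering problem on $m$ elements has a $(2+\eps)$-approximation coreset of size $\mathrm{poly}(m)$, and here no constant number of rounds can beat the factor $2$.
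\end{abstract}

\section{Introduction}

One of the simplest ways to solve a problem on distributed data is to have every machine send a summary of its input to a coordinator, who computes the answer from the summaries. This takes a single round, so its cost is governed by the size of the summaries. Unfortunately, small summaries need not exist. If an adversary splits the edges of an $n$-vertex graph among the machines, even a polylogarithmic approximation of maximum matching requires summaries of size $n^{2-o(1)}$~\cite{AKLY16}.

Random partitioning changes the picture. Mirrokni and Zadimoghaddam~\cite{MZ15} and Barbosa et al.~\cite{BENW15} showed this for submodular maximization. Assadi and Khanna~\cite{AK17} showed it for graphs: summaries of size $\Ot(n)$ give an $O(1)$-approximation for matching and an $O(\log n)$-approximation for vertex cover. These ratios were later improved to $3/2+\eps$ and $2+\eps$~\cite{ABBMS19}. The graph results use degrees, peeling and degree-constrained subgraphs. They do not tell us whether the phenomenon extends to hypergraphs, to set cover or to general linear programs. Nor do they tell us what a second or third round would buy. We settle these questions for the class of programs of which matching and vertex cover are the basic examples.

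\paragraph{Packing and Covering.}
An instance is a family $J$ of $N$ \emph{items}, each a nonzero vector $a_j\in\mathbb R_{\ge0}^m$. A subfamily $S\subseteq J$ defines two dual linear programs with a common optimum:
\[
\opt(S)=\max\Big\{\sum_{j\in S}x_j:\ \sum_{j\in S}x_ja_j\le\one,\ x\ge0\Big\}
=\min\Big\{\|y\|_1:\ \ip{a_j}{y}\ge1\ \ \forall j\in S,\ y\ge0\Big\}.
\]
The first is the \emph{packing} program and the second the \emph{covering} program. Every packing program whose capacities are public, and every covering program whose costs are public, takes this form after rescaling. For a graph, the items are the edges and the $m$ coordinates are the vertices.

\paragraph{Randomized Composable Coresets.}
In a \emph{random $k$-partitioning} $J^{(1)},\dots,J^{(k)}$ of $J$, every item goes to one of $k\ge2$ machines, uniformly and independently.

\begin{definition}[Randomized composable coreset, after \cite{MZ15,AK17}]
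An $\alpha$-approximation randomized composable coreset of size $s$ is a rule by which machine $i$ selects at most $s$ items of $J^{(i)}$, so that an $\alpha$-approximate solution for $J$ can be computed from the $k$ selections. As in~\cite{AK17}, a selection may be accompanied by candidate solutions. The guarantee holds with high probability (w.h.p.) unless we state that it holds in expectation.
\end{definition}

A covering solution must satisfy \emph{all} items of $J$, including those that the coordinator never sees.

\subsection{Our Results}

Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $N$, $m$ and $k$. In this section $\eps$ and $r$ are constants. Our first result is that coresets exist for the entire class.

\begin{result}\label{res:coreset}
Every packing or covering linear program has a $(2+\eps)$-approximation randomized composable coreset of size $\Ot(m)$. For packing, there is also a coreset of size $m$ with ratio $2-1/k$ in expectation. Both are computable in polynomial time.
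\end{result}

A coreset is a one-round protocol. Now suppose that the machines speak for $r$ rounds on a shared blackboard, while the partition stays fixed.

\begin{result}\label{res:rounds}
In $r$ rounds, with each machine writing $\Ot(m)$ items, one can w.h.p.\ find a packing solution and a covering solution whose values are within a factor $1+1/r+\eps$ of each other.
\end{result}

For covering we can even dispense with linearity. In a \emph{monotone covering problem} we must choose a cheapest subset of $m$ elements, and each item is an arbitrary constraint that stays satisfied when elements are added. Examples are hitting set, set multicover, and Steiner forest or multicut in a public graph with distributed terminal pairs.

\begin{result}\label{res:integral}
Every monotone covering problem has a $(2+\eps)$-approximation randomized composable coreset of size $\mathrm{poly}(m,\log k)$, however many constraints it has. This coreset uses public randomness and exponential local computation.
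\end{result}

All of these ratios are optimal. This holds for arbitrary protocols, and not only for coresets.

\begin{result}\label{res:lb}
For every $k\ge2$ and $r\ge1$, there are instances with $N=2^{\Omega(m)}$ items on which an $r$-round protocol that succeeds w.h.p.\ needs $\Omega(N)$ bits to reach ratio $1+1/r-\eps$ for packing or covering linear programs, or ratio $2-\eps$ for monotone covering. A one-round protocol needs $2^{\Omega(\sqrt m)}$ bits to reach expected ratio $2-1/k-\eps$ for packing.
\end{result}

So each round moves a sharp threshold. Just above ratio $1+1/r$, near-linear messages suffice. Just below it, the machines must send a number of bits proportional to the number of items. In particular, a $(1+\eps)$-approximation with small messages takes $\Theta(1/\eps)$ rounds. We next describe some consequences and some limits of these results.

\paragraph{Distributed Computation.}
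The protocol of Result~\ref{res:rounds} extends to maximum weight matching in general graphs, where it gives ratio $1+1/r+\eps$ with messages of near-linear size (Corollary~\ref{cor:matching}). Its covering solution is feasible for all of $J$, so any rounding scheme that does not inspect the constraints can be applied to it. Thresholding gives ratio $f\cdot(1+1/r+\eps)$ for weighted vertex cover in hypergraphs of rank $f$. Independent rounding gives ratio $O(\log N)$ for weighted set cover from a single round.

\paragraph{MapReduce Framework.}
Take $k=\sqrt{N/m}$ machines and spend one round on the random partitioning. Result~\ref{res:rounds} then gives a $(1+1/r+\eps)$-approximation for any packing or covering linear program in $r+1$ rounds, with $\Ot(\sqrt{Nm})$ items per machine. For $r=1$ these are the resources used in~\cite{AK17} for graphs.

\paragraph{What Remains Open.}
Our hard instances have items with $\Omega(\log N)$ nonzero entries, so the lower bounds do not apply to graphs. Indeed, our one-round ratios do not improve on those of~\cite{ABBMS19} for unweighted matching and vertex cover, and we do not determine the optimal $r$-round ratio for these two problems. We also do not improve the $O(\log\log n)$ round bound for graphs when machines have near-linear memory~\cite{ABBMS19}.

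\subsection{Our Techniques}

\paragraph{Randomized Coreset for Packing.}
Each machine solves its own program and sends a basis. Consider an item of the global optimum. If it tends to violate the dual solutions of the machines, then it tends to be sent. If it tends to satisfy them, then it contributes to their cost, and by duality some machine already holds a good packing. This is a linear programming form of the dichotomy used for greedy algorithms in~\cite{BENW15,MZ15,ABM19}.

\paragraph{Randomized Coreset for Covering, and Multiple Rounds.}
Covering is harder, because a machine must decide which constraints to send without seeing the solutions of the others. The union of all local solutions is feasible, but may cost $k$ times the optimum. Their average is cheap, but may be infeasible. Our solution is to let each machine \emph{poll} the other solutions without communicating. It splits its input into logarithmically many parts and solves each. The parts of all machines are exchangeable, so the solutions of one machine form a random sample of all the solutions. Hence a constraint that violates a noticeable fraction of all solutions is detected by the machine that holds it.

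Detected constraints go into a common pool, which all later solutions must satisfy. A constraint can therefore be poorly covered in at most one of $r+1$ stages, and averaging the stages gives the ratio $1+1/r$. Collecting violators goes back to Clarkson~\cite{Clarkson95}, and a growing pool was used by Barbosa et al.~\cite{BENW16}. The difficulty with a fixed partition is that the pool is correlated with it. We overcome this by filtering the pool, so that w.h.p.\ it does not depend on how the parts are grouped into machines.

\paragraph{Randomized Coreset for Integral Covering.}
Without averaging, the machines must \emph{agree} on one nearly feasible solution and then each send its violators. They do so by taking the first nearly feasible solutions in a public random order. The number of nearly feasible solutions cannot double at every tolerance level, so at some level the lists of all machines intersect. Random orders and thresholds are used in this way in replicable learning~\cite{ILPS22,BGH23}.

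\paragraph{Communication Complexity Lower Bounds.}
We encode pointer chasing as set packing. An item has an address and a pointer, and two items in consecutive layers are disjoint only if the pointer of one is the address of the other. A path of $r+1$ items is then a packing of value $r+1$. If its last item is missing, an explicit dual solution bounds even the fractional optimum by about $r$. Encodings by nearly disjoint sets are familiar from~\cite{Nisan02}. For the bound $2-1/k$ we split the pointer into Reed--Solomon shares, so that each machine knows almost, but not quite, enough to decode it.

\subsection{Further Related Work}

The closest earlier work is the framework of Barbosa et al.~\cite{BENW16}. It parallelizes any ``consistent'' algorithm for submodular maximization with an $\eps$ loss in $O(1/\eps)$ rounds, replicating and repartitioning the input in every round. The same approach can be applied to packing programs. It does not address covering or fixed partitions, and it comes with no lower bound. Weighted matching has a coreset of ratio $2+\eps$ when edges may be replicated~\cite{ABM19}. The communication needed to solve low-dimensional linear programs exactly is studied in~\cite{AKZ19,VWW20}. Lower bounds under random partitions, including for pointer jumping, were introduced by Chakrabarti, Cormode and McGregor~\cite{CCM08}. We give a short proof of the version we need, in the style of~\cite{NW93,Yehudayoff20}.

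\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\theta=1-1/k$, and $\log$ is in base $2$. A vector $y$ \emph{satisfies} item $j$ if $\ip{a_j}{y}\ge1$, and \emph{violates} it otherwise. Let $y(S)$ be the lexicographically first optimal covering solution for $S$.

\begin{proposition}\label{prop:basis}
\begin{enumerate}
\item[(a)] As $S$ ranges over the subfamilies of $J$, the vector $y(S)$ takes at most $(N+m)^m$ values.
\item[(b)] If $T\subseteq S$ and $y(T)$ satisfies every item of $S$, then $y(S)=y(T)$.
\item[(c)] Every $S$ has a \emph{basis} $B(S)\subseteq S$ with $|B(S)|\le m$ and $y(B(S))=y(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $y(S)$ is a vertex, so it is determined by $m$ of the $N+m$ inequalities. This gives (a). There are finitely many vertices, so for small enough $\eta>0$ and all $S$, the vector $y(S)$ is the unique minimizer of $\sum_i(1+\eta^i)y_i$ subject to $S$. Uniqueness gives (b). For (c), take the support of a basic optimal dual solution of this perturbed program.
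\end{proof}

A basis can be found in polynomial time by deleting items for as long as $y(\cdot)$ does not change.

\paragraph{Useful Inequalities.}
We use the Chernoff bound in the following form (see, e.g.,~\cite{DP09}).

\begin{proposition}\label{prop:chernoff}
Let $X$ be a sum of independent indicator variables and let $a>0$. If $\E X\le\mu$, then $\Pr(X\ge\mu+a)\le e^{-a^2/(2\mu+a)}$. If $\E X=\mu>0$, then $\Pr(X\le\mu-a)\le e^{-a^2/(2\mu)}$.
\end{proposition}

For a random variable $F$ with a finite range, let $\bias(F\mid W)$ be the total variation distance between the law of $F$ given $W$ and the uniform law. It is a function of $W$ with values in $[0,1]$.

\begin{proposition}\label{prop:index}
If $F_1,\dots,F_Q$ are independent and uniform, then for every random variable $W$,
\[
\frac1Q\sum_{\alpha=1}^Q\E\,\bias(F_\alpha\mid W)\le\sqrt{\frac{I(F_1,\dots,F_Q;W)}{2Q}}.
\]
\end{proposition}
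\begin{proof}
By the inequalities of Pinsker and Jensen, $\E\,\bias(F_\alpha\mid W)\le\sqrt{I(F_\alpha;W)/2}$. By independence, $\sum_\alpha I(F_\alpha;W)\le I(F_1,\dots,F_Q;W)$. Now apply Cauchy--Schwarz.
\end{proof}

\paragraph{Communication Complexity.}
The input is randomly $k$-partitioned once, and the machines know $k$, $m$ and $N$. In each round all machines simultaneously write on a blackboard. A message may depend on the input of its sender, on public and private coins, and on earlier rounds. After $r$ rounds the coordinator computes the output from the blackboard. Messages are prefix-free, and the \emph{cost} of a protocol is the maximum total number of bits written. The case $r=1$ is the simultaneous model of~\cite{AK17}.

\section{Randomized Coresets for Packing and Covering}

\subsection{A $(2-1/k)$-Approximation Randomized Coreset for Packing}

We begin with the second part of Result~\ref{res:coreset}.

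\begin{theorem}\label{thm:basis}
Let $U=B(J^{(1)})\cup\dots\cup B(J^{(k)})$. Then $\E\,\opt(U)\ge\opt(J)/(2-1/k)$.
\end{theorem}
\begin{proof}
Let $x^\star$ be an optimal packing solution for $J$. Let $p_j$ be the probability that $y(R)$ violates $j$, where $R$ contains each item of $J\setminus\{j\}$ independently with probability $1/k$.

Suppose that $j\in J^{(i)}$ and $j\notin B(J^{(i)})$. Then Proposition~\ref{prop:basis} gives $y(J^{(i)}\setminus\{j\})=y(J^{(i)})$, which satisfies $j$. Hence $j$ is sent whenever $y(J^{(i)}\setminus\{j\})$ violates it, and so $\Pr(j\in U)\ge p_j$. Restricting $x^\star$ to $U$ shows that
\begin{equation}\label{eq:sent}
\E\,\opt(U)\ge\sum_jx^\star_jp_j.
\end{equation}
Next let $y=y(J^{(1)})$. It can violate $j$ only if $j\notin J^{(1)}$, so it violates $j$ with probability $\theta p_j$. Moreover, $\opt(U)\ge\opt(B(J^{(1)}))=\|y\|_1\ge\sum_jx_j^\star\ip{a_j}{y}$. Therefore
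\begin{equation}\label{eq:covered}
\E\,\opt(U)\ge\sum_jx^\star_j(1-\theta p_j).
\end{equation}
Adding $\theta$ times \eqref{eq:sent} to \eqref{eq:covered} gives $(1+\theta)\,\E\,\opt(U)\ge\opt(J)$.
\end{proof}

\subsection{A $(1+1/r+\eps)$-Approximation in $r$ Rounds}

The next theorem is the precise form of Result~\ref{res:rounds}. Its case $r=1$ is the first part of Result~\ref{res:coreset}.

\begin{theorem}\label{thm:rounds}
Let $r\ge1$ and $\eps,\delta\in(0,1/2)$. There is a polynomial-time $r$-round protocol with the following guarantee. With probability $1-3\delta$, every machine writes $O\big(\eps^{-2}m\log^3\frac{(N+m)k}{\eps\delta}\big)$ items per round, and the coordinator outputs a packing solution $x$ and a covering solution $\hat y$, both feasible for $J$, with $\|\hat y\|_1\le(1+1/r+\eps)\|x\|_1$.
\end{theorem}

The protocol and its main lemma use nothing about linear programs. They need only a family $\cY$ of at most $2^d$ candidate solutions, fixed before the partitioning, and a deterministic solver that maps each $S\subseteq J$ to some $y(S)\in\cY$ satisfying every item of $S$. Given $\gamma\in(0,1)$, put
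\[
t=1+\lceil\gamma^{-1}\ln(N/\delta)\rceil,\qquad K=kt,\qquad \lambda=d+\ln(K/\delta).
\]

\begin{tbox}
\textbf{\textsf{PollAndPool}.} Every machine splits its input uniformly at random into $t$ parts. Call the parts $X_1,\dots,X_K$, and let $P_0=\emptyset$. In round $s=1,\dots,r$:
\begin{enumerate}
\item For each of its parts $X_v$, a machine writes the solution $y_{v,s}=y(P_{s-1}\cup X_v)$.
\item In the same message, it writes each of its items that violates one of its own $t$ solutions of this round.
\item Everyone forms $P_s$ by adding to $P_{s-1}$ the written items that violate more than $\gamma K$ of the $K$ solutions of this round.
\end{enumerate}
\end{tbox}

For $s\le r$, call $y_{1,s},\dots,y_{K,s}$ the $s$-th \emph{committee}. The $(r+1)$-st committee is the single solution $y(P_r)$, which the coordinator computes. A committee \emph{rejects} an item if more than a $\gamma$ fraction of its members violate it.

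\begin{lemma}\label{lem:pool}
With probability at least $1-3\delta$, both of the following hold.
\begin{enumerate}
\item[(a)] Every item of $J$ is rejected by at most one of the $r+1$ committees.
\item[(b)] In every round, every machine writes at most $3t^2\lambda$ items in Step~2.
\end{enumerate}
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Run \textsf{PollAndPool} with $\gamma=\eps/3$. By Proposition~\ref{prop:basis} we can take $d=m\log(N+m)$, and a machine can write $y_{v,s}$ by writing the basis $B(P_{s-1}\cup X_v)$. It thus writes at most $3t^2\lambda+tm$ items per round, which is the claimed bound.

Let $U$ be the set of all written items, and let $x$ be an optimal packing solution for $U$. Every committee member equals $y(S)$ for some $S\subseteq U$, so its cost is at most $\opt(U)=\|x\|_1$. Let $\bar y_s$ be the average of the $s$-th committee, and output
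\[
\hat y=\frac{\bar y_1+\dots+\bar y_{r+1}}{(1-\gamma)\,r}.
\]
If committee $s$ does not reject $j$, then $\ip{a_j}{\bar y_s}\ge1-\gamma$. By Lemma~\ref{lem:pool}(a), this happens for at least $r$ values of $s$. Hence $\hat y$ satisfies every item of $J$. Finally,
\[
\|\hat y\|_1\le\frac{r+1}{(1-\gamma)r}\,\|x\|_1\le(1+1/r+\eps)\|x\|_1.\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:pool}, we compare the protocol with an \emph{ideal process}. This process uses the same parts and the same solver. In Step~3, however, it adds to the pool \emph{every} item of $J$ that the current committee rejects, whether or not the item was written.

\begin{claim}\label{clm:ideal}
With probability at least $1-\delta$, the protocol and the ideal process have the same pools and the same solutions.
\end{claim}
\begin{proof}
The parts form a random $K$-partitioning of $J$, whose law is invariant under permuting the parts. So we may first draw the parts, and then deal them uniformly at random to the $k$ machines, $t$ to each. The ideal process is determined by the parts and does not depend on the deal. Fix the parts.

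Consider an item $j\in X_u$ that enters the ideal pool, and let $s$ be the round in which it does so. Let $F$ be the set of indices $v$ for which the ideal solution $y_{v,s}$ violates $j$. Then $|F|>\gamma K$ and $u\notin F$. The other $t-1$ parts on the machine that holds $X_u$ have indices forming a uniformly random subset of $[K]\setminus\{u\}$. This subset misses $F$ with probability at most $(1-\gamma)^{t-1}\le\delta/N$. By a union bound, with probability at least $1-\delta$ there is no miss for any item.

Assume this, and suppose the two pools agree after round $s-1$. Then the solutions of round $s$ agree. Every item that enters the ideal pool in round $s$ violates a solution of its own machine, so it is written and enters $P_s$. No other item enters $P_s$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
In the ideal process, an item rejected by committee $s\le r$ lies in all pools from $P_s$ on. It is therefore satisfied by every member of every later committee. With Claim~\ref{clm:ideal}, this proves (a).

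For (b), let $V(y)\subseteq J$ be the set of items that $y\in\cY$ violates. If $|V(y)|\ge K\lambda$, then a given part misses $V(y)$ with probability at most $e^{-\lambda}$. If $|V(y)|<K\lambda$, then a given machine holds at most $t\lambda$ items of $V(y)$ in expectation. By Proposition~\ref{prop:chernoff}, it holds more than $3t\lambda$ of them with probability at most $e^{-\lambda}$. Since $2^dKe^{-\lambda}\le\delta$, with probability at least $1-2\delta$ neither event occurs for any $y\in\cY$ and any part or machine.

Each $y_{v,s}$ lies in $\cY$ and satisfies all of $X_v$, so $|V(y_{v,s})|<K\lambda$. Hence each of the $t$ solutions of a machine violates at most $3t\lambda$ of its items.
\end{proof}

The union bound in (b) ranges over all of $\cY$, so it does not matter that the pool depends on the partition. The lemma also applies to programs with exponentially many coordinates, as long as they have concise optimal solutions.

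\begin{corollary}\label{cor:matching}
In an $n$-vertex graph with edge weights in $[W]$, a $(1+1/r+\eps)$-approximate maximum weight matching can be found w.h.p.\ in $r$ rounds, with $O(\eps^{-2}n\,\mathrm{polylog}(nWk/\eps))$ bits per machine per round.
\end{corollary}
\begin{proof}
The dual of the matching program has nonnegative variables $y_u$ for vertices and $z_A$ for odd vertex sets. It minimizes $\sum_uy_u+\sum_A\lfloor|A|/2\rfloor z_A$ subject to $y_u+y_v+\sum_{A\ni u,v}z_A\ge w(uv)$ for every edge $uv$. Its optimum is the maximum weight of a matching, and it has an integral optimal solution in which $z$ has laminar support~\cite{CM78}. By optimality, no entry of this solution exceeds $W$, so it can be described in $d=O(n\log(nW))$ bits. Use such solutions in \textsf{PollAndPool}, and write a maximum weight matching of $P_{s-1}\cup X_v$ along with $y_{v,s}$. The coordinator outputs a maximum weight matching of the written edges. As in the proof of Theorem~\ref{thm:rounds}, its weight is at least the cost of every committee member, and the scaled sum of the committee averages is a feasible dual solution for the whole graph.
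\end{proof}

\subsection{A $(2+\eps)$-Approximation Randomized Coreset for Integral Covering}

In a monotone covering problem, the elements of $[m]$ have public positive costs $c_1,\dots,c_m$. Each item is a nonempty upward-closed family of subsets of $[m]$, and a set $z$ satisfies the item if it belongs to the family. We write $c(z)$ for the cost of $z$, and $\opt$ for the least cost of a set satisfying all items. We now prove Result~\ref{res:integral}.

\begin{theorem}\label{thm:integral}
Let $\eps,\delta\in(0,1/2)$. Every monotone covering problem has a public-coin randomized composable coreset of size $\mathrm{poly}(m,1/\eps,\log(k/\delta))$ whose output is always feasible and has cost at most $(2+\eps)\opt$ with probability $1-2\delta$.
\end{theorem}

Let $G=\lceil16m(m+\ln(k/\delta))\rceil$ and $\ell=\lceil\log(1/\delta)\rceil$. Let $\mathcal B$ consist of $0$ and the numbers $(1+\eps)^ac_e$ for $e\in[m]$ and integers $0\le a\le\lceil\log_{1+\eps}m\rceil$. A nonempty optimal set costs between $c_e$ and $mc_e$, where $e$ is its most expensive element. So some $\beta\in\mathcal B$ has $\opt\le\beta\le(1+\eps)\opt$. Let $V_i(z)$ be the number of items of machine $i$ that $z$ violates.

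\begin{tbox}
\textbf{\textsf{Agree}.} Use the public coins to order the subsets of $[m]$ uniformly at random.
\begin{enumerate}
\item For each $\beta\in\mathcal B$ and $g\in\{0,\dots,m\}$, machine $i$ lists the first $\ell$ members (or all, if there are fewer) of
\[
L^{(i)}_{\beta,g}=\{z:\ c(z)\le\beta,\ V_i(z)\le(g+\tfrac12)G\}.
\]
\item It sends the listed sets, together with each of its items that some listed set violates.
\item The coordinator takes the cheapest set $z$ listed by all machines, or $z=[m]$ if there is none. It outputs $z\cup z'$, where $z'$ is a cheapest set satisfying the received items.
\end{enumerate}
\end{tbox}

\begin{lemma}\label{lem:agree}
Fix $\beta\in\mathcal B$ with $\beta\ge\opt$. With probability at least $1-2\delta$, some set of cost at most $\beta$ is listed by all machines.
\end{lemma}
\begin{proof}
Let $\mu(z)=\E V_i(z)$, which does not depend on $i$, and let $L_g=\{z:c(z)\le\beta,\ \mu(z)\le gG\}$. The set $L_0$ contains an optimal solution, and $|L_{m+1}|\le2^m$. Hence there is a $g\le m$ with $|L_{g+1}|\le2|L_g|$. Fix it.

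By Proposition~\ref{prop:chernoff}, if $\mu(z)\le gG$ then $\Pr(V_i(z)>(g+\frac12)G)\le e^{-G/(16m)}$. Likewise, if $\mu(z)>(g+1)G$ then $\Pr(V_i(z)\le(g+\frac12)G)\le e^{-G/(16m)}$. A union bound over the $2^mk$ pairs $(z,i)$ shows that, with probability at least $1-\delta$,
\[
L_g\subseteq L^{(i)}_{\beta,g}\subseteq L_{g+1}\quad\text{for all }i.
\]
Let $z^\star$ be the first member of $L_g$ in the public order. At least half of $L_{g+1}$ lies in $L_g$. So with probability at least $1-2^{-\ell}\ge1-\delta$, the set $z^\star$ is among the first $\ell$ members of $L_{g+1}$. It is then among the first $\ell$ members of every $L^{(i)}_{\beta,g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
A machine lists at most $|\mathcal B|(m+1)\ell$ sets and sends at most $(m+1)G$ items for each, which gives the size bound. Every item that $z$ violates has been sent, so $z\cup z'$ is feasible by monotonicity. Clearly $c(z')\le\opt$, and Lemma~\ref{lem:agree} gives $c(z)\le(1+\eps)\opt$.
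\end{proof}

\section{Communication Complexity Lower Bounds}

In this section we prove Result~\ref{res:lb}. The bounds hold even for protocols that output only the \emph{value} of their solution. The first two are reductions from the following problem.

\begin{problem}[\PC]
The input has $rQ+1$ \emph{slots}, which are randomly $k$-partitioned. Slot $0$ holds a value $\alpha_0\in[Q]$. For $t\in[r]$ and $\alpha\in[Q]$, slot $(t,\alpha)$ holds a value $f_t(\alpha)$, which lies in $[Q]$ if $t<r$ and in $\{0,1\}$ if $t=r$. All values are independent and uniform. With $\alpha_t=f_t(\alpha_{t-1})$, the goal is to output the bit $\alpha_r$.
\end{problem}

\begin{lemma}\label{lem:pc}
Every $r$-round protocol for \PC{} with error probability at most $\theta^r/4$ has cost at least
\[
C^\star=\frac{\theta^{2r}Q}{8r^2}-r\log Q.
\]
\end{lemma}

The permitted error $\theta^r/4$ is at least $2^{-r-2}$ for every $k\ge2$, and at least $1/8$ when $k\ge2r$. For fixed $r$ we have $C^\star=\Omega(Q)$. We prove the lemma in Section~\ref{sec:pc}. The reductions also use a standard family of nearly disjoint sets.

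\begin{proposition}\label{prop:design}
For $\gamma\in(0,1)$ and $Q\ge2$, there are integers $h<b=O(\gamma^{-2}\log Q)$ and sets $H(1),\dots,H(Q)\subseteq[b]$ of size $h$ whose pairwise intersections have size at most $\gamma h$.
\end{proposition}
\begin{proof}
Let $p=\lceil2/\gamma\rceil$, $h=\lceil6\gamma^{-1}\ln Q\rceil$ and $b=hp$. We use graphs of functions from $[h]$ to $[p]$. By Proposition~\ref{prop:chernoff}, a random function agrees with a fixed one in at least $\gamma h$ places with probability at most $e^{-\gamma h/6}\le1/Q$. So $Q$ suitable functions can be chosen greedily.
\end{proof}

\subsection{A Lower Bound of $1+1/r$ for Packing and Covering Programs}

\begin{theorem}\label{thm:lb-lp}
Let $k\ge2$, $r\ge1$, $Q\ge2$ and $0<\eps<1/r$. There is a family of instances with $N=rQ+1$ items in $\{0,1\}^m$, where $m=O(r\eps^{-2}\log Q)$, on which every $r$-round $(1+1/r-\eps)$-approximation protocol for packing or for covering with error probability at most $\theta^r/4$ has cost at least $C^\star$.
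\end{theorem}

Take the sets of Proposition~\ref{prop:design} with $\gamma=\eps/3$. The $m=rb$ coordinates form blocks $0,\dots,r-1$, each a copy of $[b]$. Write $H_t(\alpha)$ for the copy of $H(\alpha)$ in block $t$, and $\overline H_t(\alpha)$ for its complement within that block. We identify sets with their indicator vectors.

\begin{tbox}
\textbf{Distribution $\mathcal D_{\mathsf{LP}}$.} Draw an input of \PC{} and create one item per slot.
\begin{enumerate}
\item Slot $0$ gives the item $H_0(\alpha_0)$.
\item For $t<r$, slot $(t,\alpha)$ gives the item $\overline H_{t-1}(\alpha)\cup H_t(f_t(\alpha))$.
\item Slot $(r,\alpha)$ gives the item $\overline H_{r-1}(\alpha)$ if $f_r(\alpha)=1$, and all of block $r-1$ otherwise.
\end{enumerate}
\end{tbox}

\begin{lemma}\label{lem:gap}
If $\alpha_r=1$, then $\opt(J)\ge r+1$. If $\alpha_r=0$, then $\opt(J)\le r/(1-\gamma)$.
\end{lemma}
\begin{proof}
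If $\alpha_r=1$, the items of the slots $0,(1,\alpha_0),\dots,(r,\alpha_{r-1})$ are pairwise disjoint. They form a packing of value $r+1$.

Suppose $\alpha_r=0$, and let $D=H_0(\alpha_0)\cup\dots\cup H_{r-1}(\alpha_{r-1})$. We show that every item meets $D$ in at least $(1-\gamma)h$ coordinates.
\begin{itemize}
\item The item of slot $0$ is $H_0(\alpha_0)$.
\item For $t<r$, the item of slot $(t,\alpha_{t-1})$ contains $H_t(\alpha_t)$.
\item The item of slot $(r,\alpha_{r-1})$ contains all of block $r-1$.
\item Any other slot is $(t,\alpha)$ with $\alpha\ne\alpha_{t-1}$. Its item contains $H_{t-1}(\alpha_{t-1})\setminus H_{t-1}(\alpha)$, which has size at least $(1-\gamma)h$.
\end{itemize}
So giving weight $1/((1-\gamma)h)$ to each of the $rh$ coordinates of $D$ is a feasible covering solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-lp}]
Each machine can turn its slots into items on its own, and the result is a random $k$-partitioning of $J$. The two bounds in Lemma~\ref{lem:gap} have ratio $(1+1/r)(1-\gamma)>1+1/r-\eps$. So the output value determines $\alpha_r$, and Lemma~\ref{lem:pc} applies.
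\end{proof}

\subsection{A Lower Bound of $2$ for Integral Covering}

\begin{theorem}\label{thm:lb-int}
Let $k\ge2$, $r\ge1$, $Q\ge2$ and $0<\eps<1$. There is a family of monotone covering instances with $N=rQ+1$ items and $m=O(r\eps^{-2}\log Q)$ unit-cost elements, on which every $r$-round $(2-\eps)$-approximation protocol with error probability at most $\theta^r/4$ has cost at least $C^\star$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:design} with $\gamma=\eps/2$ to obtain a set $H(\pi)$ for each $\pi=(\pi_0,\dots,\pi_{r-1})\in[Q]^r$, and put $\pi_r=1$. Say that $\pi$ \emph{passes} slot $0$ if $\pi_0=\alpha_0$. Say that it passes slot $(t,\alpha)$ if $\pi_{t-1}\ne\alpha$ or $\pi_t=f_t(\alpha)$. Each slot gives the monotone constraint that $z$ contain $H(\pi)$ for some $\pi$ passing that slot.

A sequence $\pi$ passes all slots exactly when $\pi_t=\alpha_t$ for $0\le t\le r$. So if $\alpha_r=1$, there is a feasible set of size $h$. If $\alpha_r=0$, every feasible set contains $H(\pi)$ for two different sequences $\pi$, and has size at least $(2-\gamma)h$. The output value thus determines $\alpha_r$, and Lemma~\ref{lem:pc} applies.
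\end{proof}

\subsection{Communication Complexity of \PC}\label{sec:pc}

Fix a protocol of cost $C$. By averaging over its coins we may assume that it is deterministic. Let $\sigma$ be the assignment of slots to machines, which we reveal to everyone. Let $\Pi_t$ be the messages of round $t$. Let $i_0=\sigma(0)$ and $i_t=\sigma(t,\alpha_{t-1})$, so that machine $i_t$ holds $\alpha_t$. Define
\[
Z_t=(\sigma,\Pi_1,\dots,\Pi_t,\alpha_0,\dots,\alpha_{t-1}),\qquad
\cE_t=\{i_s\ne i_{s-1}\text{ for all }1\le s\le t\}.
\]
Both $i_t$ and $\cE_t$ are determined by $Z_t$. Put $\Delta_t=\E[\one_{\cE_t}\bias(\alpha_t\mid Z_t)]$, and note that $\Delta_0=0$.

\begin{claim}\label{clm:step}
For $0\le t<r$, we have $\Delta_{t+1}\le\Delta_t+\sqrt{(C+r\log Q)/(2Q)}$.
\end{claim}
\begin{proof}
Given $\sigma$, the inputs of the machines are independent. Fixing the rest of $Z_t$ imposes a separate condition on each input, so they remain independent given $Z_t$.

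Let $M'$ be the message of machine $i_t$ in round $t+1$. Let $M$ be the other messages of that round, and let $W=(Z_t,M)$. Given $Z_t$, the pair $(\alpha_t,M')$ is a function of the input of machine $i_t$, while $M$ is a function of the other inputs. This has two consequences.
\begin{enumerate}
\item[(i)] The law of $\alpha_t$ given $W$ equals its law given $Z_t$.
\item[(ii)] If $\sigma(t+1,\alpha)\ne i_t$, then $f_{t+1}(\alpha)$ is independent of $(\alpha_t,M')$ given $W$.
\end{enumerate}
Write $\phi(W,\alpha)=\bias(f_{t+1}(\alpha)\mid W)$. Since $Z_{t+1}$ consists of $W$, $M'$ and $\alpha_t$, (ii) shows that $\bias(\alpha_{t+1}\mid Z_{t+1})=\phi(W,\alpha_t)$ on $\cE_{t+1}$. Using $\cE_{t+1}\subseteq\cE_t$, then (i) and $0\le\phi\le1$, we get
\[
\Delta_{t+1}\le\E[\one_{\cE_t}\phi(W,\alpha_t)]\le\Delta_t+\frac1Q\sum_{\alpha\in[Q]}\E\,\phi(W,\alpha).
\]
As $\sigma$ is independent of $f_{t+1}$, we have $I(f_{t+1};W)\le H(W\mid\sigma)\le C+r\log Q$. Proposition~\ref{prop:index} now bounds the last term.
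\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pc}]
The $r+1$ slots on the path are distinct, and $\sigma$ is independent of the values. Hence $\Pr(\cE_r)=\theta^r$. The output is a function of $Z_r$, so the error probability is at least
\[
\E\Big[\one_{\cE_r}\Big(\frac12-\bias(\alpha_r\mid Z_r)\Big)\Big]=\frac{\theta^r}2-\Delta_r\ge\frac{\theta^r}2-r\sqrt{\frac{C+r\log Q}{2Q}}.
\]
This can be at most $\theta^r/4$ only if $C\ge C^\star$.
\end{proof}

\subsection{A Lower Bound of $2-1/k$ for Packing in Expectation}

Finally, we show that Theorem~\ref{thm:basis} is optimal for each $k$.

\begin{theorem}\label{thm:lb-exp}
Fix $k\ge2$ and $0<\eps<1/2$, and let $m=q^2$ for a sufficiently large prime $q$. Suppose that a one-round protocol always outputs a value $v\le\opt(J)$, and that $\E v\ge\opt(J)/(2-1/k-\eps)$ for every instance $J$ with $m$ coordinates. Then its cost is $2^{\Omega(\eps\sqrt m\log m)}$.
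\end{theorem}

Let $\gamma=\eps/6$, $\kappa=\lceil(1/k+2\gamma)q\rceil$ and $w=q-\kappa>0$. The coordinates are the points of $\mathbb F_q^2$. Below, a polynomial means one over $\mathbb F_q$ of degree less than $\kappa$.

\begin{tbox}
\textbf{Distribution $\mathcal D_{\mathsf{Share}}$.} Draw a uniform polynomial $f$, and an independent uniform bit $b_g$ for every polynomial $g$.
\begin{enumerate}
\item For each $u\in\mathbb F_q$, there is a \emph{point item}, the unit vector at $(u,f(u))$.
\item For each polynomial $g$, there is an item $a_g$. If $b_g=1$, it is $0$ on the graph of $g$ and $1/w$ elsewhere. If $b_g=0$, it is $1/w$ everywhere.
\end{enumerate}
\end{tbox}

\begin{lemma}\label{lem:share-gap}
If $b_f=1$, then $\opt(J)\ge q+w$. If $b_f=0$, then $\opt(J)\le q$.
\end{lemma}
\begin{proof}
If $b_f=1$, pack each point item once and $a_f$ with multiplicity $w$. If $b_f=0$, put weight $1$ on each point of the graph of $f$. This satisfies the point items and every $a_g$ with $b_g=0$. Any other $g$ differs from $f$, so it disagrees with $f$ in more than $w$ places, and $a_g$ is satisfied as well.
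\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-exp}]
Let $\rho=2-1/k-\eps$ and $R=(q+w)/q$. For $q\ge1/\gamma$ we have $\rho+\eps/2\le R\le2$. Guess that $b_f=1$ exactly when $v>q$. By Lemma~\ref{lem:share-gap}, the guess is always right when $b_f=0$. On an instance with $b_f=1$,
\[
\opt(J)/\rho\le\E v\le q+\opt(J)\Pr(v>q),
\]
so $\Pr(v>q)\ge1/\rho-1/R\ge\eps/8$. The guess is therefore right with probability at least $1/2+\eps/16$. Fix coins for which this still holds. With $\Pi$ the blackboard and $\sigma$ the assignment of item indices to machines, it follows that
\begin{equation}\label{eq:adv}
\E\,\bias(b_f\mid\sigma,f,\Pi)\ge\eps/16.
\end{equation}

Call $\sigma$ \emph{balanced} if no machine has more than $(1/k+\gamma)q$ point items. By Proposition~\ref{prop:chernoff}, this fails with probability at most $ke^{-\gamma^2q/2}$, which is at most $\eps/32$ for large $q$. Condition on a balanced $\sigma$. Let $Y_i$ be the point items of machine $i$, and let $M_i$ be its message. Given $Y_i$, the polynomial $f$ is uniform over a set of at least $q^{\gamma q}$ candidates, and is independent of the bits and $M_i$.

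Given $f$, the inputs of the machines are independent. So when machine $i$ holds $a_f$, the law of $b_f$ given $(f,\Pi)$ is the law of $b_g$ given $(Y_i,M_i)$, evaluated at $g=f$. Let $C$ be the cost of the protocol. Conditioning on $Y_i$ and applying Proposition~\ref{prop:index} to the bits of the candidates gives
\[
\E\big[\one_{\{\text{machine $i$ holds }a_f\}}\bias(b_f\mid\sigma,f,\Pi)\ \big|\ \sigma\big]\le\sqrt{C/(2q^{\gamma q})}.
\]
Summing over $i$ and comparing with \eqref{eq:adv} yields $k\sqrt{C/(2q^{\gamma q})}\ge\eps/32$. Hence $C\ge2(\eps/32k)^2q^{\gamma q}$, which is $2^{\Omega(\eps\sqrt m\log m)}$.
\end{proof}

\end{document}
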